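\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Plane waves and nodal sets of Dirac eigenfunctions]{Plane waves and the nodal sets of Dirac eigenfunctions on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
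We give a short proof of a theorem of F. Torres de Lizaur: on a round sphere of dimension $n\geq3$, any disjoint closed orientable submanifolds of codimension 2, one for each spinor component, are carried by a single diffeomorphism onto stable nodal sets of the components of a Dirac eigenfunction, for every large enough eigenvalue. The eigenfunction is a finite sum of Killing spinors multiplied by powers of linear functions. The passage from euclidean space to the sphere then reduces to the limit $(1+t/k)^k\to e^t$, and the local construction to a scalar Dirichlet problem. We also show that orientability, which is implicit in the original statement, is necessary.
\end{abstract}

\maketitle

\section{Introduction}

How complicated can the zero set of an eigenfunction be when the operator is fixed and only the eigenvalue varies? A complex-valued function typically vanishes in codimension 2, so the question is one about knotting and linking. M. Berry \cite{Berry} raised it for quantum bound states, and A. Enciso, D. Hartley and D. Peralta-Salas \cite{EHP} showed that every link occurs in the zero set of an eigenfunction of the harmonic oscillator.

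F. Torres de Lizaur \cite{T} studied the question for a system, the Dirac operator $D$ of the round sphere $\SS^n$. The spinor bundle $S$ has rank $r=2^{\lfloor n/2\rfloor}$ and admits global orthonormal frames $\{\chi_a\}_{a=1}^r$ of Killing spinors. In such a frame a spinor $\psi$ has components $\psi_a=\lan\psi,\chi_a\ran$, which the eigenvalue equation couples to one another. Following \cite{T}, we call any union of connected components of the zero set of a function a \emph{nodal set}. A spinor $\psi$ \emph{realizes} a collection of submanifolds $\mathfrak S=\{\Sigma_a\}_{a=1}^r$ if there is one diffeomorphism $\Phi$ of $\SS^n$ such that $\Phi(\Sigma_a)$ is a nodal set of $\psi_a$ for every $a$. The purpose of this paper is to give a simpler proof of the main theorem of \cite{T}:

\begin{theorem}\label{T.main}
Let $n\geq3$, and let $\mathfrak S=\{\Sigma_a\}_{a=1}^r$ consist of pairwise disjoint, closed, orientable, smooth submanifolds of $\SS^n$ of codimension 2. There is an integer $k_0$, depending only on $\mathfrak S$, with the following property. For every $k\geq k_0$, every sign $\si=\pm1$ and every orthonormal frame of Killing spinors, $D$ has an eigenfunction $\psi$ of eigenvalue $\si(\frac n2+k)$ such that all smooth spinors in a $C^1$ neighborhood of $\psi$ realize $\mathfrak S$. In particular, for each $m\geq1$, a nonempty $C^m$-open set of eigenfunctions with this eigenvalue realizes $\mathfrak S$.
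\end{theorem}

The statement in \cite{T} does not mention orientability, but its proof uses it to trivialize the normal bundles. Nothing is lost by making it explicit: the conclusion is false as soon as some $\Sigma_a$ is not orientable (Proposition~\ref{P.orient}).

As in \cite{T}, we first solve the problem in euclidean space. Let $V\cong\CC^r$ be the space of spinors of $\RR^n$, with Clifford multiplication $\rho$, and let $D_0=\sum_\mu\rho(e_\mu)\partial_\mu$. By a \emph{wave} we mean a finite sum
\begin{equation}\label{wave}
\phi(x)=\sum_j e^{i\om_j\cdot x}\,\eta_j,\qquad \om_j\in\RR^n,\quad|\om_j|=1,
\end{equation}
with constant coefficients $\eta_j$ in $\CC$ or in $V$. We fix the sign $\si$ throughout. A $V$-valued wave is a \emph{Dirac wave} if each of its terms solves $D_0\phi=\si\phi$, that is, if $i\rho(\om_j)\eta_j=\si\eta_j$ for all $j$.

\begin{theorem}\label{T.euclid}
Let $\Sigma_1,\dots,\Sigma_r$ be pairwise disjoint, closed, orientable, smooth submanifolds of $\RR^n$ of codimension 2, and let $\xi_1,\dots,\xi_r\in V$ be unit vectors. There are a Dirac wave $\phi$, disjoint compact neighborhoods $K_a$ of the $\Sigma_a$ and a number $\delta>0$ such that the following holds. If the smooth functions $f_a:K_a\to\CC$ satisfy
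\begin{equation}\label{close}
\|f_a-\lan\phi,\xi_a\ran\|_{C^1(K_a)}<\delta,\qquad a=1,\dots,r,
\end{equation}
then there is a compactly supported diffeomorphism $\Phi_0$ of $\RR^n$ with $\Phi_0(\Sigma_a)=f_a^{-1}(0)$ for all $a$. This zero set lies in the interior of $K_a$, and $df_a$ has rank 2 on it.
\end{theorem}

The general plan is not new. Building a local solution with a stable zero set and globalizing it by Runge approximation is the method of Enciso and Peralta-Salas \cite{EP}. Reproducing a euclidean solution at scale $1/k$ on the sphere is the \emph{inverse localization} of Enciso, Peralta-Salas and Torres de Lizaur \cite{EPT}. What changes here is the way each step is carried out.

On the sphere, the proofs in \cite{EPT,T,EPT2} go through Fourier--Bessel series, Herglotz's theorem, sums of shifted Bessel functions, Darboux's asymptotics for Jacobi polynomials and elliptic estimates. For spinors one then needs the Weitzenb\"ock formula and a spectral projection. We replace all of this by a formula: each term of a Dirac wave is the scaling limit of exact eigenfunctions $z^k\kappa$, with $z$ a linear function and $\kappa$ a Killing spinor. These eigenfunctions are the monogenic plane waves of Clifford analysis (see \cite{DSS}), written in terms of Killing spinors in the spirit of C. B\"ar \cite{Bar}. Sums of plane waves were already used in \cite{EPT,T,EPT2} to treat the torus.

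In euclidean space, \cite{T} makes the submanifolds analytic, constructs spinorial Cauchy data subject to a sign condition, and applies the Cauchy--Kovalevskaya theorem and Thom's isotopy lemma. We instead solve one scalar Dirichlet problem in a thin tube, estimate the solution by the maximum principle, and find its zeros by the contraction principle. (Boundary value problems in thin tubes appear, with much finer estimates, in \cite{EP2}.) The coupling between the components is handled afterwards, by dividing finitely many coefficients by nonzero numbers. Runge approximation is the one substantial tool that we keep. We need it only for the scalar Helmholtz equation, and we include its proof, which is B. Malgrange's duality argument \cite{Mal}.

Section~\ref{S.main} deduces Theorem~\ref{T.main} from Theorem~\ref{T.euclid} and from an inverse localization statement, Theorem~\ref{T.local}. These are proved in Sections~\ref{S.euclid} and~\ref{S.local} respectively. Section~\ref{S.final} discusses the hypotheses.

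\section{Proof of the main theorem}\label{S.main}

Hermitian products are linear in the first variable. Clifford multiplication by a real vector is skew-hermitian and satisfies
\[
\rho(X)\rho(Y)+\rho(Y)\rho(X)=-2\,X\cdot Y.
\]
We extend $\rho$ linearly, and the dot product bilinearly, to complex vectors. The Dirac operator is $D=\sum_\mu\rho(e_\mu)\nabla_{e_\mu}$, where $\{e_\mu\}$ is a local orthonormal tangent frame.

The Killing spinors of the unit sphere are the solutions of $\nabla_X\chi=\pm\frac12\rho(X)\chi$. They have constant length. We use the standard fact that, for either sign, there is a Killing spinor with any prescribed value at a given point \cite{Bar}.

Choose $p_0\in\SS^n\subset\RR^{n+1}$ such that $-p_0$ lies on none of the $\Sigma_a$. Identify $\RR^n$ with $p_0^\perp=T_{p_0}\SS^n$, and $V$ with the fiber of $S$ at $p_0$. We work with the inverse stereographic projection
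\[
P:\RR^n\to\SS^n\setminus\{-p_0\},\qquad P(x)=\frac{(4-|x|^2)\,p_0+4x}{4+|x|^2}=p_0+x+O(|x|^2),
\]
and with its rescalings $P_k(x):=P(x/k)$.

\begin{theorem}\label{T.local}
For every Dirac wave $\phi$ there are spinors $\psi^k$ on $\SS^n$, $k\geq1$, such that $D\psi^k=\si(\frac n2+k)\psi^k$ and, for every compact set $K\subset\RR^n$,
\[
\big\|\lan\psi^k,\chi\ran\circ P_k-\lan\phi,\chi(p_0)\ran\big\|_{C^1(K)}\longrightarrow0\qquad\text{as }k\to\infty,
\]
uniformly over all Killing spinors $\chi$ of unit length.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Let $\xi=(\xi_1,\dots,\xi_r)$ be an orthonormal basis of $V$. Theorem~\ref{T.euclid}, applied to $\xi$ and the submanifolds $P^{-1}(\Sigma_a)$, gives $\phi$, $K_a$ and $\delta$. Theorem~\ref{T.local} then gives eigenfunctions $\psi^k$. Their components in any orthonormal Killing frame $\{\chi_a\}$ satisfy
\[
\|\psi^k_a\circ P_k-\lan\phi,\xi_a\ran\|_{C^1(K_a)}\leq o(1)+C\,|\chi_a(p_0)-\xi_a|
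\]
as $k\to\infty$, where $o(1)$ and $C$ do not depend on the frame. The right side is less than $\delta$ if $k$ is at least some $k_\xi$ and the basis $(\chi_a(p_0))_a$ lies in some open neighborhood $O_\xi$ of $\xi$. Finitely many of the $O_\xi$ cover the compact set of orthonormal bases of $V$. Let $k_0$ be the largest of the corresponding $k_\xi$, over both signs $\si$.

Given $k\geq k_0$ and a frame, we thus have a basis $\xi$ and an eigenfunction $\psi=\psi^k$ such that the functions $f_a=\psi_a\circ P_k$ satisfy \eqref{close}. The inequalities are strict, so they persist in a $C^1$ neighborhood of $\psi^k$. For any smooth $\psi$ in that neighborhood, take $\Phi_0$ from Theorem~\ref{T.euclid} and set
\[
\Phi:=P_k\circ\Phi_0\circ P^{-1}.
\]
Near $-p_0$ this map coincides with the M\"obius transformation $P_k\circ P^{-1}$, so it extends to a diffeomorphism of $\SS^n$. The compact set $\Phi(\Sigma_a)$ is the intersection of $\psi_a^{-1}(0)$ with the open set $P_k(\operatorname{int}K_a)$. It is therefore open and closed in $\psi_a^{-1}(0)$, and so it is a nodal set of $\psi_a$.
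\end{proof}

\section{Inverse localization: proof of Theorem~\ref{T.local}}\label{S.local}

Each term of a Dirac wave has an exact counterpart on the sphere.

\begin{lemma}\label{L.beam}
Let $\om\in\RR^n$ be a unit vector and let $\eta\in V$ satisfy $i\rho(\om)\eta=\si\eta$. Put $z(p):=p\cdot(p_0+i\om)$, and let $\kappa$ be the Killing spinor with
\[
\nabla_X\kappa=-\tfrac\si2\rho(X)\kappa,\qquad\kappa(p_0)=\eta.
\]
Then $D(z^k\kappa)=\si(\frac n2+k)\,z^k\kappa$ for every integer $k\geq0$.
\end{lemma}

\begin{proof}
Consider the spinor $\theta:=\rho(\nabla z)\kappa-\si z\kappa$. It vanishes at $p_0$, because $z(p_0)=1$ and $\nabla z(p_0)=i\om$. Being the restriction of a linear function, $z$ satisfies $\nabla_X\nabla z=-zX$. Since $\rho(\nabla z)\rho(X)=-\rho(X)\rho(\nabla z)-2\,dz(X)$, we get
\begin{align*}
\nabla_X\theta&=-z\rho(X)\kappa-\tfrac\si2\rho(\nabla z)\rho(X)\kappa-\si\,dz(X)\,\kappa+\tfrac12z\rho(X)\kappa\\
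&=\tfrac\si2\rho(X)\rho(\nabla z)\kappa-\tfrac12z\rho(X)\kappa=\tfrac\si2\rho(X)\theta.
\end{align*}
Along any curve starting at $p_0$ this is a linear ordinary differential equation with zero initial value, so $\theta\equiv0$. As $D\kappa=\si\frac n2\kappa$, it follows that
\[
D(z^k\kappa)=kz^{k-1}\rho(\nabla z)\kappa+z^kD\kappa=\si\Big(k+\frac n2\Big)z^k\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.local}]
By linearity we may assume that $\phi=e^{i\om\cdot x}\eta$, and we take $\psi^k:=z^k\kappa$. The smooth function $Z:=z\circ P$ satisfies $Z(x)=1+i\om\cdot x+O(|x|^2)$. Hence, uniformly on $K$,
\[
Z(x/k)^k\to e^{i\om\cdot x},\qquad
\nabla\big[Z(x/k)^k\big]=Z(x/k)^{k-1}(\nabla Z)(x/k)\to i\om\,e^{i\om\cdot x}.
\]
For a unit Killing spinor $\chi$, the Killing equations give $|d\lan\kappa,\chi\ran|\leq|\eta|$. Thus $\lan\kappa,\chi\ran\circ P_k=\lan\eta,\chi(p_0)\ran+O(1/k)$ in $C^1(K)$, uniformly in $\chi$. Multiplying the two limits proves the theorem.
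\end{proof}

\section{Realization in euclidean space: proof of Theorem~\ref{T.euclid}}\label{S.euclid}

We will define an open set $\cU$ of scalar functions with the required zero set. We then find in it, successively, a local solution of the Helmholtz equation, a scalar wave, and a function assembled from the components of a Dirac wave.

Let $\Sigma:=\bigcup_a\Sigma_a$. The normal bundle of a closed oriented submanifold of $\RR^n$ has zero Euler class \cite[Corollary 11.4]{MS}, and an oriented plane bundle with zero Euler class is trivial. So $\Sigma$ has an orthonormal normal frame $\nu_1,\nu_2$. For all small $t>0$, the map
\[
(y,w)\longmapsto y+(\Real w)\,\nu_1(y)+(\Imag w)\,\nu_2(y)
\]
identifies $\Sigma\times\{w\in\CC:|w|\leq t\}$ with the tube $T_t:=\{x:\dist(x,\Sigma)\leq t\}$. From now on we regard $w$ as a smooth complex-valued function on a fixed neighborhood of $\Sigma$.

For small $\ep>0$ put $K:=T_\ep$. This is the disjoint union of tubes $K_a$ around the $\Sigma_a$. Its complement is connected: stretching the normal discs radially makes it homeomorphic to $\RR^n\setminus\Sigma$, and $\Sigma$ has codimension 2. Writing $|df|$ for the operator norm, we define the open set
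\[
\cU:=\big\{f\in C^1(K,\CC):\ |f-w|<\ep\ \text{ and }\ |d(f-w)|<1\ \text{ on }K\big\}.
\]

\begin{lemma}\label{L.zero}
If $f\in\cU$ is smooth, there is a diffeomorphism $\Phi_0$ of $\RR^n$, supported in the interior of $K$, such that $\Phi_0(\Sigma_a)=f^{-1}(0)\cap K_a$ for all $a$. Moreover, $df$ has rank 2 on $f^{-1}(0)$.
\end{lemma}

\begin{proof}
For each $y\in\Sigma$, the map $w\mapsto w-f(y,w)$ is a contraction of the disc $\{|w|\leq\ep\}$ into its interior. Its fixed point $s(y)$ is the only zero of $f(y,\cdot)$. The differential of $f(y,\cdot)$ is at distance less than 1 from the identity, hence invertible. So $df$ has rank 2, and $s$ is smooth by the implicit function theorem. Choose a smooth cutoff $\beta$ supported in $\{|w|<\ep\}$ and equal to 1 for $|w|\leq\max|s|$. The time-one map $\Phi_0$ of the flow $\dot y=0$, $\dot w=\beta(w)s(y)$ sends $(y,0)$ to $(y,s(y))$.
\end{proof}

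\begin{lemma}\label{L.tube}
If $\ep$ is small enough, there is a solution $h$ of $\Delta h+h=0$ on a neighborhood of $K$ with $h|_K\in\cU$.
\end{lemma}

\begin{proof}
We solve the Dirichlet problem on $T:=T_{2\ep}$ with boundary values $w$. Below, $\|\cdot\|$ is the supremum norm on $T$, and constants do not depend on $\ep$.

On $\Sigma$ we have $\Delta|w|^2=4$, so we may assume that $\Delta|w|^2\geq1$ on $T$ and that $8\ep^2\leq1$. Let $u\in C^2(T,\CC)$ vanish on $\partial T$. For each complex number $c$ of modulus 1, the function $\Real(cu)+\|\Delta u\|(|w|^2-4\ep^2)$ is subharmonic and vanishes on $\partial T$, so it is nonpositive. This gives the first of the inequalities
\begin{equation}\label{barrier}
\|u\|\leq4\ep^2\|\Delta u\|,\qquad\|\Delta u\|\leq2\|\Delta u+u\|,
\end{equation}
and the second follows because $\|u\|\leq\frac12\|\Delta u\|$.

In particular, the homogeneous Dirichlet problem for $\Delta+1$ on $T$ has only the zero solution. By the Fredholm alternative \cite[Theorem 6.15]{GT}, there is $u\in C^2(T,\CC)$ with
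\[
\Delta u+u=\Delta w+w\ \text{ in }T,\qquad u=0\ \text{ on }\partial T.
\]
By \eqref{barrier}, $\|\Delta u\|\leq C$ and $\|u\|\leq C\ep^2$. For $x\in K$, the ball of radius $\ep$ about $x$ lies in $T$, so the interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT} gives
\[
|du(x)|\leq C_n\big(\ep^{-1}\|u\|+\ep\|\Delta u\|\big)\leq C\ep.
\]
Thus $h:=w-u$ belongs to $\cU$ when $\ep$ is small.
\end{proof}

We fix such an $\ep$. The next lemma is the classical Runge property, proved as in~\cite{Mal}.

\begin{lemma}\label{L.runge}
Every solution $h$ of $\Delta h+h=0$ on a neighborhood of $K$, with values in $\CC$ or in $V$, is a limit of waves in $C^2(K)$.
\end{lemma}

\begin{proof}
It suffices to treat scalar $h$. By the Hahn--Banach theorem, we must show that a continuous linear functional $\mu$ on $C^2(K)$ that annihilates all waves also annihilates $h$. View $\mu$ as a distribution supported in $K$. Its Fourier transform $\widehat\mu(\zeta)=\mu(e^{-i\zeta\cdot x})$ is entire and vanishes on the real unit sphere.

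The quadric $Q:=\{\zeta\in\CC^n:\zeta\cdot\zeta=1\}$ is a complex manifold. It is connected, since its points are $\sqrt{1+|b|^2}\,\om+ib$ with $\om,b$ real, $|\om|=1$ and $b\perp\om$. Near $(0,\dots,0,1)$ it has holomorphic coordinates $\zeta_1,\dots,\zeta_{n-1}$, whose real values give points of the real sphere. Hence $\widehat\mu$ vanishes on $Q$. As $d(\zeta\cdot\zeta)\neq0$ on $Q$, the quotient $\widehat\mu(\zeta)/(1-\zeta\cdot\zeta)$ is entire.

If the Fourier transform of a compactly supported distribution remains entire after division by a nonzero polynomial, then the quotient is again the Fourier transform of a compactly supported distribution. This is a standard consequence of the Paley--Wiener theorem \cite[Theorem 7.3.2]{Hor}. So $\mu=\Delta v+v$ for a distribution $v$ of compact support. On the connected open set $\RR^n\setminus K$, $v$ solves the Helmholtz equation and is therefore real analytic. It vanishes near infinity, so it is supported in $K$. Consequently $\mu(h)=v(\Delta h+h)=0$.
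\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.euclid}]
The operator $L:=1+\si D_0$, a flat version of the projection used in \cite[Section 3]{T}, acts on plane waves by
\[
L(e^{i\om\cdot x}\eta)=e^{i\om\cdot x}\big(1+i\si\rho(\om)\big)\eta.
\]
Since $(i\rho(\om))^2=1$ for $|\om|=1$, it turns every $V$-valued wave into a Dirac wave. Moreover,
\begin{equation}\label{symbol}
\lan L(e^{i\om\cdot x}\xi_a),\xi_a\ran=\lambda_a(\om)\,e^{i\om\cdot x},\qquad
\lambda_a(\om):=1+i\si\lan\rho(\om)\xi_a,\xi_a\ran.
\end{equation}
Each $\lambda_a$ is an affine function on $\RR^n$ with $\lambda_a(0)=1$. Its zeros lie in a hyperplane, so they are nowhere dense in the unit sphere.

By Lemmas~\ref{L.tube} and~\ref{L.runge}, the open set $\cU$ contains a scalar wave $g=\sum_jc_je^{i\om_j\cdot x}$. After moving the $\om_j$ slightly on the unit sphere, we still have $g\in\cU$, and $\lambda_a(\om_j)\neq0$ for all $a$ and $j$. The tubes $K_a$ are disjoint, so the formula
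\[
H:=\sum_j\frac{c_j}{\lambda_a(\om_j)}\,e^{i\om_j\cdot x}\,\xi_a\qquad\text{near }K_a
\]
defines a single $V$-valued solution of the Helmholtz equation on a neighborhood of $K$. By \eqref{symbol}, $\lan LH,\xi_a\ran=g$ on $K_a$.

Use Lemma~\ref{L.runge} again to approximate $H$ in $C^2(K)$ by a wave $W$, and let $\phi$ be the Dirac wave $LW$. The function on $K$ that equals $\lan\phi,\xi_a\ran$ on each $K_a$ is then as close to $g$ in $C^1(K)$ as we wish, so we may assume that it lies in $\cU$. Since $\cU$ is open, there is $\delta>0$ such that any functions $f_a$ satisfying \eqref{close} also form an element of $\cU$. Lemma~\ref{L.zero} completes the proof.
\end{proof}

\section{Concluding remarks: orientability and the choice of frame}\label{S.final}

Theorem~\ref{T.main} covers every collection for which its conclusion can hold.

\begin{proposition}\label{P.orient}
Let $\mathfrak S=\{\Sigma_a\}_{a=1}^r$ consist of closed codimension 2 submanifolds of $\SS^n$, and let $E$ be the eigenspace of $D$ of eigenvalue $\si(\frac n2+k)$, with $k\geq0$. If, in some orthonormal Killing frame, a nonempty open subset of $E$ realizes $\mathfrak S$, then every $\Sigma_a$ is orientable.
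\end{proposition}

\begin{proof}
Fix a unit vector $\om$. Every $\eta\in V$ is the sum of the vectors $\eta_\pm=\frac12(1\pm i\si\rho(\om))\eta$, which satisfy $i\rho(\pm\om)\eta_\pm=\si\eta_\pm$. By Lemma~\ref{L.beam}, evaluation at $p_0$ maps $E$ onto the fiber of $S$. That lemma is valid for any point $p_0$, so each map $E\times\SS^n\to\CC$, $(\psi,p)\mapsto\psi_a(p)$, is a submersion.

Sard's theorem, applied to the projection of the zero set of this map to $E$, shows that 0 is a regular value of $\psi_a$ for almost every $\psi\in E$. Hence some $\psi$ that realizes $\mathfrak S$ has this property for all $a$. Then $\psi_a^{-1}(0)$ is a submanifold of $\SS^n$ with trivial normal bundle, so it is orientable, and $\Sigma_a$ is diffeomorphic to a union of its components.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{T.main} uses only two properties of the $\chi_a$: they have unit length, and their covariant derivatives are bounded. The components of a spinor in an arbitrary smooth frame are, up to positive factors, its products with the normalized dual frame. Since Theorem~\ref{T.euclid} does not require the $\xi_a$ to be orthogonal, Theorem~\ref{T.main} holds for every smooth trivialization of $S$, with $k_0$ now allowed to depend on the trivialization.
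\end{remark}

\begin{thebibliography}{99}

\bibitem{Bar}
C. B\"ar, The Dirac operator on space forms of positive curvature, J. Math. Soc. Japan 48 (1996), 69--83.

\bibitem{Berry}
M. Berry, Knotted zeros in the quantum states of hydrogen, Found. Phys. 31 (2001), 659--667.

\bibitem{DSS}
R. Delanghe, F. Sommen and V. Sou\v{c}ek, \emph{Clifford algebra and spinor-valued functions}, Kluwer, Dordrecht, 1992.

\bibitem{EHP}
A. Enciso, D. Hartley and D. Peralta-Salas, A problem of Berry and knotted zeros in the eigenfunctions of the harmonic oscillator, J. Eur. Math. Soc. 20 (2018), 301--314.

\bibitem{EP}
A. Enciso and D. Peralta-Salas, Submanifolds that are level sets of solutions to a second-order elliptic PDE, Adv. Math. 249 (2013), 204--249.

\bibitem{EP2}
A. Enciso and D. Peralta-Salas, Existence of knotted vortex tubes in steady Euler flows, Acta Math. 214 (2015), 61--134.

\bibitem{EPT}
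A. Enciso, D. Peralta-Salas and F. Torres de Lizaur, Knotted structures in high-energy Beltrami fields on the torus and the sphere, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 995--1016.

\bibitem{EPT2}
A. Enciso, D. Peralta-Salas and F. Torres de Lizaur, High-energy eigenfunctions of the Laplacian on the torus and the sphere with nodal sets of complicated topology, arXiv:1810.09277.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Hor}
L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{Mal}
B. Malgrange, Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution, Ann. Inst. Fourier 6 (1955--56), 271--355.

\bibitem{MS}
J. Milnor and J. Stasheff, \emph{Characteristic classes}, Princeton University Press, Princeton, 1974.

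\bibitem{T}
F. Torres de Lizaur, Geometric structures in the nodal sets of eigenfunctions of the Dirac operator, arXiv:1712.10310.

\end{thebibliography}

\end{document}
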